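\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of soficity for one-ended minor-excluded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sol\'e-Pi proved that a unimodular random rooted graph which is one-ended and excludes a fixed finite minor is a Benjamini--Schramm limit of finite graphs. We give a short proof of this theorem, with no assumption on the degrees. We delete a few randomly chosen trees of a minimal spanning forest, and we bound the treewidth of what surrounds them by counting rows and columns in a grid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

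Local convergence, introduced by Benjamini and Schramm~\cite{BS} and by Aldous and Steele~\cite{AS}, describes a large finite graph through the neighborhood of a uniformly random vertex. Its limit objects are random rooted graphs, and those which actually occur as limits are called \emph{sofic}. Each of them inherits from finite graphs a double-counting identity known as \emph{unimodularity}. The converse was raised in~\cite{AL}.

\begin{problem}[Aldous--Lyons]
Does unimodularity imply soficity?
\end{problem}

In general it does not~\cite{BCLV,BCV}. Sol\'e-Pi~\cite[Theorem~1.2]{SP} obtained a positive answer for a large class of graphs, and our purpose is to give a simpler proof of that result.

\begin{theorem}[Sol\'e-Pi]\label{thm:main}
Let $H$ be a finite graph. Every unimodular random rooted graph $(G,\rho)$ which is almost surely one-ended and $H$-minor-free is sofic.
\end{theorem}

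As in~\cite{SP}, rooted graphs are connected and locally finite, and the expected degree of the root may be infinite. Such a graph is \emph{one-ended} if deleting any finite set of vertices leaves exactly one infinite component.

\subsection{Previous work}
Unimodular trees are sofic by work of Bowen~\cite{Bowen}, Elek~\cite{Elek}, and Benjamini, Lyons and Schramm~\cite{BLS}. Elek and Lippner~\cite{EL} proved the same for treeable graphs. These include all unimodular graphs of bounded treewidth, as shown by Chen, Poulin, Tao and Tserunyan~\cite{CPTT} and by Jard\'on-S\'anchez~\cite{JS}. Various classes of planar graphs were treated in~\cite{AHNR,Timar,CGMT,JS}, and Ishikura~\cite{Ish} has recently shown that all unimodular planar graphs are sofic. For an arbitrary excluded minor, the only earlier proof of Theorem~\ref{thm:main} that we know of is the original one.

\subsection{About our proof}
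We keep the plan of~\cite{SP}, which is to delete a sparse family of connected sets, called \emph{filaments}, so as to reach bounded treewidth. We also keep its external inputs, namely the grid-minor theorem and the soficity results collected in Theorem~\ref{thm:treeable}. The only input we add is Mader's elementary theorem on minors in graphs of large average degree. No result proved in~\cite{SP} is used.

Both halves of the plan are carried out differently. In~\cite{SP}, the graph is first cut into finite and non-amenable pieces, finite filaments are built from Voronoi partitions at two scales, and infinite filaments arise in a subsequential limit. Our filaments are trees of a spanning forest. They are infinite from the start, and no expansion or growth estimate is needed. Next, the treewidth bound in~\cite{SP} is obtained by finding many non-planar paths across a wall, arranging them with the multidimensional Szemer\'edi theorem, and routing a grid with crossings. We replace this by the observation that $c^2$ points of a grid occupy at least $c$ rows or at least $c$ columns.

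Several ingredients are borrowed. Choosing paths one at a time so that no vertex of large degree is used twice, and cutting off lowest subtrees of a rooted tree, are both devices that appear in~\cite[Section~6]{SP}. The free minimal spanning forest and the two properties of it that we need are standard~\cite{LPS}, as is the independent labeling of clusters~\cite{Hag}. Deleting a forest to make a graph tree-like is familiar from the planar case, where the forest lies in the dual~\cite{AHNR,CGMT}. Bounding treewidth by excluding a grid with an apex is an idea of Eppstein~\cite{Epp}, and a relative of our Lemma~\ref{lem:grid} for finite graphs is~\cite[Lemma~5.7]{KPS}.

\subsection{Subsequent work}
Sol\'e-Pi conjectures that Theorem~\ref{thm:main} holds for any number of ends~\cite[Conjecture~1.6]{SP}, and proves this for quasi-transitive graphs by a separate argument. We address neither statement here. One-endedness enters our proof only through Lemma~\ref{lem:connect}, but it cannot be dropped from Theorem~\ref{thm:treewidth}: attach a new ray to each vertex of $\mathbb Z^2$, and take these rays as the filaments.

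\section{Proof overview}\label{sec:overview}

It is enough to handle, for each $D$, the subgraph induced by the vertices of degree at most $D$. Take its free minimal spanning forest. A component that contains finitely many trees of the forest has an invariant spanning tree, and is therefore sofic. In the other components, we declare each tree to be a filament independently with a small probability. There are infinitely many trees to choose from, so each of these components receives a filament. Hence, for large $h$, most of their vertices lie outside the filaments but within distance $h$ of them.

These vertices induce a graph of bounded treewidth. Otherwise there would be a large grid minor all of whose branch sets are adjacent to filaments. Since $G$ has one end, the points of contact can be joined by a tree of bounded degree that avoids the grid. Cut this tree into pieces with at least $c^2$ contacts each. By symmetry, we may assume that half of the pieces touch at least $c$ rows each. Pieces and rows then form a minor of large average degree, which is impossible.

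\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the definitions and states the results we quote. The filaments are constructed in Section~\ref{sec:filaments}, and the treewidth bound is proved in Section~\ref{sec:treewidth}. Section~\ref{sec:sofic} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, countable and locally finite. We write $V$ for the vertex set of $G$, $G[W]$ for the subgraph induced by $W\subseteq V$, and $[n]$ for $\{1,\dots,n\}$. Throughout,
\[
V_D:=\{v\in V:\deg_G(v)\le D\}\qquad\text{and}\qquad G_D:=G[V_D].
\]

\subsection{Soficity and unimodularity}
Isomorphism classes of connected rooted graphs form a Polish space, in which a sequence converges if, for each $r$, the ball of radius $r$ around the root is eventually constant. A finite graph determines a law on this space: choose a uniform root and keep its component. A law is \emph{sofic} if it is a weak limit of such laws.\footnote{If the limit is a.s.\ infinite, the approximating graphs may be taken connected. Indeed, an approximating graph on $N$ vertices then has $o(N)$ components. Add a path through a set $S$ containing one vertex of each. This changes the $r$-ball of $v$ only if $v$ is within distance $r$ of $S$. At most $M|S|=o(N)$ such vertices had a $2r$-ball of size at most $M$, and the proportion of vertices with a larger $2r$-ball is uniformly small when $M$ is large.} The set of sofic laws is weakly closed. It is also convex, as one sees by taking disjoint unions of suitably many copies of finite graphs.

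Let $(G,\rho,m)$ be a random rooted graph with marks $m$ on its vertices and edges. It is \emph{unimodular} if
\begin{equation}\label{eq:MTP}
\mathbb E\sum_{v\in V}f(G,\rho,v,m)=\mathbb E\sum_{v\in V}f(G,v,\rho,m)
\end{equation}
for every non-negative Borel function $f$ of isomorphism classes of doubly rooted marked graphs. Unimodularity is preserved if we add random marks by a measurable rule that commutes with isomorphisms and ignores the root. To see this, apply~\eqref{eq:MTP} to the average of $f$ over the new marks.

\subsection{Invariant sets}
Let $(G,\rho,m)$ be unimodular. A set $W\subseteq V$ is \emph{invariant} if membership of $v$ in $W$ is a Borel function of the isomorphism class of $(G,v,m)$. If $\mathbb P[\rho\in W]>0$, let $\mu_W$ be the law of the component of $\rho$ in $G[W]$, rooted at $\rho$ and conditioned on $\rho\in W$. This law is unimodular, with or without the marks, by~\eqref{eq:MTP} applied to functions which vanish unless both roots lie in one component of $G[W]$. We call $W$ \emph{sofic} if $\mathbb P[\rho\in W]=0$ or the unmarked law $\mu_W$ is sofic.

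\begin{lemma}\label{lem:closure}
The following hold for invariant sets.
\begin{enumerate}[label=(\roman*)]
\item If $W_1\subseteq W_2\subseteq\cdots$ are sofic, then so is $W=\bigcup_k W_k$.
\item If $W$ and $W'$ are disjoint and sofic, and no edge joins them, then $W\cup W'$ is sofic.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the union contains $\rho$ with positive probability. In (i), each ball of $G$ is finite, so $W_k$ agrees with $W$ on it for all large $k$. Thus $\mu_{W_k}\to\mu_W$ by bounded convergence. In (ii), $\mu_{W\cup W'}$ is a convex combination of those of $\mu_W$ and $\mu_{W'}$ that are defined.
\end{proof}

\subsection{Minors and treewidth}
A \emph{model} of a finite graph $H$ in $G$ is a family of disjoint, non-empty, finite, connected sets of vertices $(X_u)_{u\in V(H)}$, called \emph{branch sets}, such that an edge of $G$ joins $X_u$ to $X_v$ whenever $uv$ is an edge of $H$. If there is a model, then $H$ is a \emph{minor} of $G$. Allowing infinite branch sets gives the same notion.

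A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge of $G$ lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree. The graph has \emph{treewidth} less than $w$ if it has a tree decomposition with bags of size at most $w$.

\begin{theorem}[Mader~\cite{Mader}; see {\cite[Section~7.2]{Diestel}}]\label{thm:mader}
For every finite graph $H$ there is a positive integer $c$ such that every finite graph of average degree at least $c$ has $H$ as a minor.
\end{theorem}

\begin{theorem}[Grid-minor theorem~\cite{RS}]\label{thm:grid}
For every $n$ there is a $w$ such that every graph without the $n\times n$ grid as a minor has treewidth less than $w$.
\end{theorem}

Theorem~\ref{thm:grid} is usually stated for finite graphs. It extends to infinite ones because a graph has treewidth less than $w$ whenever all its finite subgraphs do~\cite{Thomas,Thomassen}.

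\subsection{Treeability}
An \emph{invariant spanning tree} of $(G,\rho)$ is a random spanning tree of $G$ such that marking its edges gives a unimodular marked graph.

\begin{theorem}[\cite{EL,CPTT,JS}]\label{thm:treeable}
A unimodular random rooted graph with degrees bounded by a constant is sofic if
\begin{enumerate}[label=(\alph*)]
\item it has an invariant spanning tree, or
\item its treewidth is a.s.\ bounded by a constant.
\end{enumerate}
\end{theorem}

Both parts rest on the soficity of treeable equivalence relations~\cite[Theorems~1 and~4]{EL}. For (a) in the language of unimodular graphs, see~\cite[Section~8]{AHNR}. For (b), one represents the graph by a graphing~\cite[Theorem~18.37]{Lovasz}, whose connectedness relation is treeable by~\cite[Theorem~1.4]{CPTT}.

\section{Spanning forests and filaments}\label{sec:filaments}

This section produces the filaments, which are the components of the sets $F_k$ below. It uses neither one-endedness nor the excluded minor.

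\begin{theorem}\label{thm:filaments}
Let $(G,\rho)$ be unimodular and let $D\ge2$. One can add marks, preserving unimodularity, so that there are invariant sets $A$, $B$ and $F_1\supseteq F_2\supseteq\cdots$, where $A$ is sofic and a.s.:
\begin{enumerate}[label=(\Roman*)]
\item $V_D$ is the disjoint union of $A$ and $B$, and no edge joins $A$ to $B$;
\item each $F_k$ is a subset of $B$ that meets every component of $G[B]$, and $\bigcap_k F_k=\emptyset$;
\item every component of every $G[F_k]$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Give the edges of $G_D$ independent uniform weights in $(0,1)$, and delete each edge that is the heaviest on some cycle of $G_D$. Every cycle loses an edge, so what remains is a spanning forest of $G_D$, known as the free minimal spanning forest. Next, give the trees of this forest independent uniform labels in $(0,1)$, and mark each vertex with the label of its tree. These rules ignore the root, so the marked graph is unimodular. Almost surely, no two weights and no two labels coincide.

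Let $A$ be the union of the components of $G_D$ that contain finitely many trees, and let $B:=V_D\setminus A$. Then (I) holds. In each component of $G[A]$, take the tree $T$ with the least label. For each vertex of the component outside $T$, add to $T$ the lightest edge of $G_D$ from that vertex to one that is closer to $T$ in $G_D$. The result is a spanning tree of the component, defined without reference to the root. Hence $A$ is sofic by Theorem~\ref{thm:treeable}(a).

Let $F_k$ be the set of vertices of $B$ with label at most $1/k$. Each component of $G[B]$ carries infinitely many independent labels, so it a.s.\ meets $F_k$. All labels are positive, so $\bigcap_kF_k=\emptyset$. This gives (II).

Since $F_k$ is a union of trees of the forest, (III) follows once we show that every tree $T$ in $B$ is infinite. Such a tree does not span its component of $G_D$. If it were finite, then among the edges of $G_D$ with exactly one endpoint in $T$ there would be a lightest one, $e$. Every cycle of $G_D$ through $e$ contains a second such edge, which is heavier. So $e$ belongs to the forest, which is absurd because $T$ is a component of the forest.
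\end{proof}

\section{Bounded treewidth}\label{sec:treewidth}

We now show that the vertices near the filaments induce a graph of bounded treewidth. This section is deterministic, and the choices made in it need not be invariant.

\begin{theorem}\label{thm:treewidth}
For every finite graph $H$ and every integer $D\ge2$ there is a $w$ with the following property. Let $G$ be a connected, one-ended, $H$-minor-free graph, and let $F\subseteq V_D$ be such that every component of $G[F]$ is infinite. Then, for every integer $h\ge1$, the set
\[
U_h(F):=\{v\in V_D: 1\le \operatorname{dist}_{G_D}(v,F)\le h\}
\]
induces a graph of treewidth less than $wD^h$.
\end{theorem}

Fix $H$, $D$, $G$ and $F$ as in the statement. Take $c=c(H)$ from Theorem~\ref{thm:mader}, and put
\[
n:=2Dc^2.
\]
The first lemma connects vertices of $F$ while keeping the degrees bounded.

\begin{lemma}\label{lem:connect}
Let $X\subseteq V\setminus F$ be finite and let $a_1,\dots,a_s\in F$. Then $G-X$ contains a finite tree of maximum degree at most $D$ that contains $a_1,\dots,a_s$.
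\end{lemma}

\begin{proof}
If $Z\subseteq V\setminus F$ is finite, then each component of $G[F]$ is an infinite connected subgraph of $G-Z$. Thus all of $F$ lies in the unique infinite component of $G-Z$. We can therefore choose, for $i=1,\dots,s$ in turn, a path $P_i$ in $G$ from $a_1$ to $a_i$ that avoids
\[
X\cup\big(V(P_1\cup\dots\cup P_{i-1})\setminus F\big).
\]
Consider the connected graph $P_1\cup\dots\cup P_s$. A vertex outside $F$ lies on only one of the paths, so it has degree at most $2$ in this graph. A vertex of $F$ has degree at most $D$ even in $G$. Any spanning tree of the union will do.
\end{proof}

The second lemma is the only place where the excluded minor is used.

\begin{lemma}\label{lem:grid}
There is no model of the $n\times n$ grid in $G-F$ in which every branch set has a neighbor in $F$.
\end{lemma}

\begin{proof}
Suppose that $(X_p)_{p\in[n]^2}$ is such a model, and choose a neighbor $a_p\in F$ of each $X_p$. Lemma~\ref{lem:connect} gives a finite tree $Y$ of maximum degree at most $D$ that contains every $a_p$ and avoids every $X_p$. Define the \emph{load} of a subgraph of $Y$ to be the number of $p\in[n]^2$ for which it contains $a_p$. The whole tree has load $n^2$. A single vertex has load at most $D$, because $F\subseteq V_D$ and the branch sets are disjoint.

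Root $Y$ anywhere. Among the vertices whose subtree (the vertex together with its descendants) has load at least $c^2$, pick one farthest from the root. It has at most $D$ children, and the subtree of each has load at most $c^2-1$. So its own subtree has load at most
\[
D+D(c^2-1)=Dc^2.
\]
Remove this subtree, and repeat for as long as the remaining load is at least $c^2$. Since $n^2=2n\cdot Dc^2$, the process lasts at least $2n$ rounds. We obtain disjoint trees $Y_1,\dots,Y_{2n}$, each of load at least $c^2$.

Each set $S_i:=\{p\in[n]^2:a_p\in Y_i\}$ has at least $c^2$ elements, so it meets at least $c$ rows or at least $c$ columns of $[n]^2$. After transposing the grid and renumbering the trees if necessary, each of $S_1,\dots,S_n$ meets at least $c$ rows. Let $R_j$ be the union of the branch sets in row $j$. The sets
\[
V(Y_1),\dots,V(Y_n),\ R_1,\dots,R_n
\]
are disjoint and connected, and $Y_i$ is adjacent to $R_j$ whenever $S_i$ meets row $j$. Thus $G$ has a minor with $2n$ vertices and at least $cn$ edges. By Theorem~\ref{thm:mader}, $H$ is a minor of $G$, a contradiction.
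\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treewidth}]
Let $w$ be given by Theorem~\ref{thm:grid} for our value of $n$, and write $U:=U_h(F)$. Distances below are taken in $G_D$. Let each vertex of $U$ at distance $j\ge2$ from $F$ choose as its parent a neighbor at distance $j-1$. This partitions $U$ into rooted trees, which we call \emph{cells}. The root of each cell has a neighbor in $F$, and each cell has at most $1+D+\dots+D^{h-1}\le D^h$ vertices.

Let $Q$ be obtained from $G[U]$ by contracting each cell to a vertex. A model of the $n\times n$ grid in $Q$ would give a model in $G[U]$ whose branch sets are unions of cells, contrary to Lemma~\ref{lem:grid}. Hence $Q$ has a tree decomposition with bags of size at most $w$. Replacing each vertex of $Q$ by its cell gives a tree decomposition of $G[U]$ with bags of size at most $wD^h$.
\end{proof}

\section{Proving soficity}\label{sec:sofic}

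It remains to take three increasing unions, each time using Lemma~\ref{lem:closure}(i).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $D\ge2$, and take $A$, $B$ and $F_k$ from Theorem~\ref{thm:filaments}. For all $h$ and $k$, the set $U_h(F_k)$ is invariant. By (III) and Theorem~\ref{thm:treewidth}, it a.s.\ induces a graph of treewidth less than $wD^h$, where $w$ depends only on $H$ and $D$. This graph has degrees at most $D$, so $U_h(F_k)$ is sofic by Theorem~\ref{thm:treeable}(b).

By (I) and (II), the sets $U_h(F_k)$ a.s.\ increase to $B\setminus F_k$ as $h\to\infty$, so $B\setminus F_k$ is sofic. By (II), the sets $B\setminus F_k$ a.s.\ increase to $B$ as $k\to\infty$, so $B$ is sofic. Since $A$ is sofic as well, (I) and Lemma~\ref{lem:closure}(ii) show that $V_D$ is sofic.

This last conclusion does not involve the marks, and it holds for every $D\ge2$. As $G$ is locally finite, the sets $V_D$ increase to $V$. Therefore $\mu_V$, which is the law of $(G,\rho)$, is sofic.
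\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{AS} D.~Aldous and J.~M. Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In \emph{Probability on Discrete Structures}, Springer, 2004, 1--72.

\bibitem{AHNR} O.~Angel, T.~Hutchcroft, A.~Nachmias, and G.~Ray. Hyperbolic and parabolic unimodular random maps. \emph{Geom. Funct. Anal.} 28 (2018), 879--942.

\bibitem{BLS} I.~Benjamini, R.~Lyons, and O.~Schramm. Unimodular random trees. \emph{Ergodic Theory Dynam. Systems} 35 (2015), 359--373.

\bibitem{BS} I.~Benjamini and O.~Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6 (2001), no.~23.

\bibitem{Bowen} L.~Bowen. Periodicity and circle packings of the hyperbolic plane. \emph{Geom. Dedicata} 102 (2003), 213--236.

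\bibitem{BCLV} L.~Bowen, M.~Chapman, A.~Lubotzky, and T.~Vidick. The Aldous--Lyons conjecture I: Subgroup tests. Preprint, 2024.

\bibitem{BCV} L.~Bowen, M.~Chapman, and T.~Vidick. The Aldous--Lyons conjecture II: Undecidability. Preprint, 2025.

\bibitem{CPTT} R.~Chen, A.~Poulin, R.~Tao, and A.~Tserunyan. Tree-like graphings, wallings, and median graphings of equivalence relations. \emph{Forum Math. Sigma} 13 (2025). arXiv:2308.13010.

\bibitem{CGMT} C.~T. Conley, D.~Gaboriau, A.~S. Marks, and R.~D. Tucker-Drob. One-ended spanning subforests and treeability of groups. arXiv:2104.07431.

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{Elek} G.~Elek. On the limit of large girth graph sequences. \emph{Combinatorica} 30 (2010), 553--563.

\bibitem{EL} G.~Elek and G.~Lippner. Sofic equivalence relations. \emph{J. Funct. Anal.} 258 (2010), 1692--1708.

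\bibitem{Epp} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27 (2000), 275--291.

\bibitem{Hag} O.~H\"aggstr\"om. Coloring percolation clusters at random. \emph{Stochastic Process. Appl.} 96 (2001), 213--242.

\bibitem{Ish} H.~Ishikura. Tracks on planar complexes and soficity. arXiv:2606.08279.

\bibitem{JS} H.~Jard\'on-S\'anchez. Applications of tree decompositions and accessibility to treeability of Borel graphs. Preprint, 2023.

\bibitem{KPS} T.~Korhonen, M.~Pilipczuk, and G.~Stamoulis. Minor containment and disjoint paths in almost-linear time. arXiv:2404.03958.

\bibitem{Lovasz} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{LPS} R.~Lyons, Y.~Peres, and O.~Schramm. Minimal spanning forests. \emph{Ann. Probab.} 34 (2006), 1665--1692.

\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174 (1967), 265--268.

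\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

\bibitem{SP} O.~Sol\'e-Pi. Minor-excluded graphs and soficity. arXiv:2508.06731.

\bibitem{Thomas} R.~Thomas. Width compactness theorem and well-quasi-ordering infinite graphs. \emph{Comment. Math. Univ. Carolin.} 27 (1986), 206--208.

\bibitem{Thomassen} C.~Thomassen. Configurations in graphs of large minimum degree, connectivity, or chromatic number. \emph{Ann. New York Acad. Sci.} 555 (1989), 402--412.

\bibitem{Timar} \'A.~Tim\'ar. Unimodular random one-ended planar graphs are sofic. \emph{Combin. Probab. Comput.} 32 (2023). arXiv:1910.01307.

\end{thebibliography}

\end{document}
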